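\documentclass[twoside,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Bil}{\operatorname{Bil}}
\newcommand{\Ber}{\operatorname{Ber}}
\newcommand{\gfd}{\operatorname{gfd}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\0}{{\bar 0}}
\newcommand{\1}{{\bar 1}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sN}{\mathsf{N}}

\newtheorem{theorem}{Theorem}[subsection]
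\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{subsection}

\begin{document}
\title[The Marked Brauer Category in Positive Characteristic]{Fullness and Faithfulness for the Marked Brauer Category in Positive Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 17B10, 13A50; Secondary 20G05}

\begin{abstract}
The marked Brauer category acts on the tensor powers of a superspace $V$ with an even or odd nondegenerate symmetric form. In every characteristic $p>2$ we find the exact range of degrees in which this action is faithful. We prove that the diagrams span all invariants of the orthosymplectic or periplectic supergroup if and only if $p>\dim V$ or $V$ is purely even or purely odd. The same criterion holds for the symmetric group and the general linear supergroup. This answers a question of Coulembier, Etingof, Kleshchev and Ostrik.
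\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Let $k$ be an algebraically closed field of characteristic $p\neq 2$. For $p=0$, the theorems of Schur and Brauer describe the endomorphisms of tensor space which commute with a classical group in terms of permutations and Brauer diagrams. De Concini and Procesi showed that these descriptions hold for all $p$ \cite{dCP}.

Now let $V$ be a superspace of dimension $m|n$ with a nondegenerate, symmetric, homogeneous bilinear form $b$, and let $G$ be the supergroup preserving $b$. If $b$ is even, then $n$ is even and $G$ is orthosymplectic. If $b$ is odd, then $m=n$ and $G$ is periplectic. Set $\delta=m-n$ and $\varepsilon=(-1)^{\bar b}$. Kujawa and Tharp \cite{KT} introduced the marked Brauer category and a functor $F$ from it to $G$-modules, which gives maps
\begin{equation}\label{E:F}
F\colon B_{r,s}(\delta,\varepsilon)\to \Hom_G(V^{\otimes r},V^{\otimes s}).
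\end{equation}
Working over $\C$ with the Lie superalgebra of $G$, they proved that these maps are bijective when $V$ is large compared to $r+s$ \cite[Section 5.4]{KT}. They noted that $F$ also exists in odd characteristic, and raised the problem of deciding when it is full and faithful.

\subsection{}
In characteristic zero the problem has since been solved. The functor is full by \cite{LZ,DLZ}. For $r+s$ even, the map \eqref{E:F} is injective exactly when $r+s<(m+1)(n+2)$; see Zhang \cite[Theorem 5.12]{Zh} for even forms and Coulembier \cite[Theorem 8.3.1]{Co1} for odd forms.

Less is known for $p>2$. Coulembier obtained Schur--Weyl duality when $p$ and $V$ are both large compared to the tensor power \cite[Section 6]{Co2}. The closest work to ours is that of Coulembier, Etingof, Kleshchev and Ostrik \cite{CEKO} on the map
\begin{equation}\label{E:GL}
k\Sigma_r\to\End_{\GL(m|n)}(V^{\otimes r}).
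\end{equation}
They determined when it is injective. They also showed that it can be surjective for all $r$ only if $mn=0$ or $p>m+n$, proved surjectivity for $\GL(1|1)$, and left open whether their condition is sufficient.

\subsection{}
We settle both parts of the problem for all $p>2$. Write $x_+=\max(x,0)$ and define
\begin{equation}\label{E:rho}
\rho=\begin{cases}
2\displaystyle\sum_{i=1}^{n+1}\min(i,p), & b\text{ odd};\\[3ex]
(m+1)(n+2)-\displaystyle\max_{\substack{0<t<p\\ t\text{ even}}}(n+2-t)_+\,(m+1-p+t)_+, & b\text{ even}.
\end{cases}
\end{equation}
In Theorems \ref{T:odd} and \ref{T:even} we prove, for $r+s$ even, that
\[
\text{\eqref{E:F} is injective}\quad\Longleftrightarrow\quad r+s<\rho .
\]
For example, if $p=3$ and $b$ is odd with $n\ge1$, then $\rho=6n$. In Theorem \ref{T:main} we prove that
\[
\text{\eqref{E:F} is surjective for all $r,s$}\quad\Longleftrightarrow\quad mn=0\ \text{ or }\ p>m+n .
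\]
The same criterion holds for \eqref{E:GL}, which answers the question of \cite{CEKO}. Note that the bound on $p$ does not involve the tensor power.

\subsection{}
Section \ref{S:forms} translates the problem into one about functions on the space of bilinear forms, by the method of Atiyah, Bott and Patodi as used in \cite{LZ,DLZ}. In Section \ref{S:faithful} we find $\rho$ by studying the highest weight vectors among these functions. The tools are Gram--Schmidt and Serganova's odd reflections, in the modular form of \cite{BK}.

Section \ref{S:full} proves fullness for $p>m+n$. We view the invariants as the degree zero cohomology of the relative cochain complex studied over $\C$ in \cite{BKN}, and spread this complex over the odd part of the Lie superalgebra. Away from the nilpotent cone we use induction on $V$. Along each nilpotent orbit we use the reduction of Duflo and Serganova \cite{DS}. The main new point is that, when $p>m+n$, all classes coming from Frobenius twists lie in negative degrees.

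Section \ref{S:failure} shows that the bound is sharp. In most cases this follows from the dimension count used in \cite{CEKO}. For odd forms with $n<p<2n$ that count gives nothing, and we construct a new invariant.

Two questions remain open. For $p\le m+n$ we do not determine every individual degree in which \eqref{E:F} is surjective, and we do not give generators for the kernel of $F$.

\section{Functions on the Space of Forms}\label{S:forms}

\subsection{}\label{SS:prelims}
From now on $p>2$. Let $G_{\0}$ be the even subgroup of $G$ and $\fg$ its Lie superalgebra. A vector is $G$-invariant if it is fixed by $G_{\0}$ and killed by $\fg_{\1}$. The $\Hom$-spaces include odd maps. We freely use that functions on a smooth superscheme extend across closed subsets of codimension two \cite[2.21]{DLZ}.

Set $M_r=B_{r,0}(\delta,\varepsilon)$ and $T_r=(V^*)^{\otimes r}$. Bending strands \cite[Section 5.3]{KT} identifies \eqref{E:F} with $F_{r+s}$, where
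\[
F_r\colon M_r\to T_r^G
\]
sends a diagram to the corresponding product of copies of $b$. For odd $r$ both sides vanish, since $-1\in G_{\0}$. For even $r$, the $\Sigma_r$-module $M_r$ is induced from the character of $\Sigma_2\wr\Sigma_{r/2}$ which is trivial on each $\Sigma_2$ and equals $\varepsilon$ on the transpositions of $\Sigma_{r/2}$. In particular it is self-dual. Adding a cup shows that if $F_r$ is not injective, then neither is $F_{r+2}$. Everything is defined over $\mathbb Z[1/2]$, so $\ker F_r$ and $T_r^G$ have dimension at least as large as in characteristic zero.

For a superspace $U$, let $\Bil(U)$ be the affine superspace of symmetric forms on $U$ with the parity of $b$. Let $A(U)$ be its coordinate ring, and let $P(U)$ be the coordinate ring of $\Hom(U,V)$. Pulling back $b$ gives $\pi\colon\Hom(U,V)\to\Bil(U)$, and hence a $\GL(U)$-equivariant map $\pi^*\colon A(U)\to P(U)^G$ with kernel $K(U)$. On the polynomial representations of degree $r$ it is
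\[
1\otimes F_r\colon\ A_r(U)=U^{\otimes r}\otimes_{\Sigma_r}M_r\longrightarrow U^{\otimes r}\otimes_{\Sigma_r}T_r=P_r(U).
\]
If $\dim U_{\0}\geq r$, then $F_r$ is the restriction of $\pi^*$ to a weight space. In the other direction, a weight space of $U^{\otimes r}$ whose coordinates are all less than $p$ is a projective $k\Sigma_r$-module. So if the kernel (resp.\ cokernel) of $\pi^*$ has such a weight, then $F_r$ is not injective (resp.\ not surjective). We refer to this as \emph{polarization}.

\subsection{}
We use the following result.

\begin{theorem}[{\cite[Theorem A]{CEKO}}]\label{T:CEKO}
Let $U$ have dimension $a|a'$ or $a'|a$ with $a\ge a'$, and set $d=(p+a'-a)/2$. Then $k\Sigma_r$ acts faithfully on $U^{\otimes r}$ if and only if
\[
r\le\begin{cases} a+(p-1)a', & d<2;\\ \lceil (a'+1)p-1-d^2\rceil, & 2\le d\le a';\\ a+a'+aa', & d>a'.\end{cases}
\]
\end{theorem}

\begin{prop}\label{P:stable}
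Let $U$ have dimension $m|n+1$. If $k\Sigma_r$ acts faithfully on $U^{\otimes r}$, then $F_r$ is bijective.
\end{prop}

\begin{proof}
We first show that $\pi^*\colon A(U)\to P(U)^G$ is bijective. Let $U'\subset U$ have dimension $m|n$, and consider the open set of forms $\beta$ which are nondegenerate on $U'$. The orthogonal complement of $U'$ has rank $0|1$, so $\beta$ vanishes on it. Thus $\beta$ is given by $\beta|_{U'}$ and a projection $U\to U'$. Nondegenerate forms are \'etale locally isomorphic, so $\pi$ is a $G$-torsor over this open set. Consequently $\pi^*$ is injective, and every invariant descends to a function $g$ on the union of these open sets.

The complement of the union has codimension at least two, except for the divisor where $\beta|_{U_{\0}}$ is degenerate when $b$ is even. Near a general point of that divisor we split off a nondegenerate subspace of dimension $m-1|n$. This reduces us to $\dim U=1|1$ and $\dim V=1|0$, where $\pi(t,\tau)=(t^2,t\tau)$. If $g=g_0(z)+g_1(z)\zeta$ and $g_0(t^2)+g_1(t^2)t\tau$ is regular, then $g$ is regular. So $g$ lies in $A(U)$.

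Since $k\Sigma_r$ is self-injective and $U^{\otimes r}$ is faithful, every indecomposable projective module $E$ is a summand of $U^{\otimes r}$. The idempotent projecting onto $E$ commutes with $\pi^*$ and with $G$. Hence $E\otimes_{\Sigma_r}M_r\to (E\otimes_{\Sigma_r}T_r)^G=E\otimes_{\Sigma_r}T_r^G$ is bijective for every such $E$, and so $F_r$ is bijective.
\end{proof}

\subsection{}
Suppose $U$ has an ordered basis which is divided into consecutive \emph{blocks}. If $b$ is even, a block is a single even vector $e$ or a pair $(f,f')$ of odd vectors. If $b$ is odd, a block is a pair $(f,e)$ with $f$ odd and $e$ even. Let $\sN\subset\GL(U)$ be the unitriangular subgroup. A \emph{highest weight vector} is a nonzero $\sN$-invariant weight vector.

Let $U_i$ be the span of the first $i$ blocks. If $\beta$ is nondegenerate on $U_i$, we call its restriction to $U_i^\perp\cong U/U_i$ the $i$th \emph{residual form}. The locus of such $\beta$ is the product of $\Bil(U/U_i)$, $\Hom(U/U_i,U_i)$ and the space of nondegenerate forms on $U_i$. The \emph{pivot} $z_i$ is the value of the $(i-1)$st residual form on the pair $(e,e)$, $(f,f')$ or $(e,f)$ from the $i$th block. Let $\Omega$ be the open set of forms which are nondegenerate on every $U_i$.

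\begin{lemma}\label{L:pivots}\
\begin{enumerate}
\item Up to scalars, the highest weight vectors in $\cO(\Omega)$ are the Laurent monomials $z^\mu=\prod z_i^{\mu_i}$. The weight of $z^\mu$ has coordinate $2\mu_i$ on a block of size one, and $\mu_i$ on both vectors of a block of size two.
\item Suppose $\dim U_l=m|n$ and $z^\mu\in A(U)$. Then $z^\mu\in K(U)$ if and only if $\mu_i\ne0$ for some $i>l$.
\end{enumerate}
\end{lemma}

\begin{proof}
The pivots are $\sN$-invariant. By Gram--Schmidt, $\sN$ moves any point of $\Omega$ to a form with orthogonal blocks. In the odd case we can also arrange $\beta(e,e)=0$ by adding an odd multiple of $f$ to $e$. The resulting form is determined by its pivots, which proves (1).

For (2), all $\mu_i\geq 0$ because $A(U)$ has polynomial weights. Where $\beta$ is nondegenerate on $U_1,\dots,U_l$, the function $z^\mu$ is a unit times a homogeneous polynomial of degree $\sum_{i>l}\mu_i$ in the $l$th residual form. The preimage of this open set under $\pi$ is dense, and there the residual form is zero.
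\end{proof}

Write $E_{uw}$ for the matrix unit sending $w$ to $u$. We recall the odd reflection rule, which holds for any ordered homogeneous basis (cf.\ \cite{BK}). Let $v$ be a highest weight vector. Let $u$ be followed immediately by a vector $w$ of the opposite parity, and let $x,y$ be the corresponding coordinates of the weight of $v$. Then
\begin{equation}\label{E:reflection}
E_{uw}E_{wu}v=(x+y)v.
\end{equation}
If $E_{wu}v\neq0$, it is a highest weight vector for the order with $u$ and $w$ exchanged. If $E_{wu}v=0$, then $v$ is one.

\section{Faithfulness}\label{S:faithful}

\subsection{}\label{SS:odd}
First let $b$ be odd, and let $U$ have blocks $(f_i,e_i)$ for $1\le i\le a$. A form $\beta$ is nondegenerate on $U_i$ exactly when $\Delta_i=\det(\beta(e_j,f_l))_{j,l\le i}$ is invertible. The minors $\Delta_i$ are irreducible. They form a regular sequence, since their antidiagonal terms involve disjoint variables. A partition is \emph{$p$-strict} if every repeated part is divisible by $p$.

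\begin{lemma}\label{L:strict}
The monomial $z^\mu$ lies in $A(U)$ if and only if $\mu$ is a $p$-strict partition. More precisely, for $i<a$ it is regular along $\Delta_i=0$ if and only if $\mu_i>\mu_{i+1}$, or $\mu_i=\mu_{i+1}$ is divisible by $p$.
\end{lemma}

\begin{proof}
Invert all the minors except $\Delta_i$. Then the pivots other than $z_i$ and $z_{i+1}$ are units. For $i=a$ the condition for regularity is $\mu_a\ge0$. For $i<a$, passing to the $(i-1)$st residual form reduces us to $i=1$ and $a=2$. Set $\eta=\beta(f_1,f_2)$, which is odd. Orthogonalizing gives
\[
z_2=\frac{\Delta_2}{z_1}+\frac{\eta g}{z_1^2},\qquad g=\pm\beta(e_1,e_1)\beta(e_2,f_1)\pm z_1\beta(e_1,e_2).
\]
As $\eta^2=0$, we obtain
\[
z_1^{\mu_1}z_2^{\mu_2}=z_1^{\mu_1-\mu_2}\Delta_2^{\mu_2}+\mu_2\,z_1^{\mu_1-\mu_2-1}\Delta_2^{\mu_2-1}\eta g ,
\]
and the claim follows.
\end{proof}

\begin{theorem}\label{T:odd}
Let $b$ be odd and $r$ even. Then $F_r$ is injective if and only if $r<\rho$. In that case $K_r(U)=0$ whenever $\dim U=a|a$.
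\end{theorem}

\begin{proof}
We may assume $a>n$. If $K_r(U)\ne0$, it contains a highest weight vector. By Lemmas \ref{L:pivots} and \ref{L:strict}, this is $z^\mu$ with $\mu$ a $p$-strict partition and $\mu_{n+1}>0$. Then $\mu_{n+2-i}\ge\min(i,p)$ for $1\le i\le n+1$, so $r=2|\mu|\ge\rho$. This proves the last statement, and injectivity for $r<\rho$.

Conversely, take $a=n+1$ and $\mu_i=\min(n+2-i,p)$. Then $v=z^\mu$ lies in $K_\rho(U)$. Let $J\subset A(U)$ be the ideal generated by the $p$th powers of the even generators. The norm map $A_r(U)\to U^{\otimes r}\otimes M_r$ is the canonical map from a symmetric power to a divided power, so its kernel is $J\cap A_r(U)$. The norm commutes with $F_r$. Thus if $F_\rho$ were injective, we would have $v\in J^l\setminus J^{l+1}$ for some $l\ge1$.

Consider the image of $v$ in
\[
J^l/J^{l+1}=S^l(U_{\0}\otimes U_{\1})^{(1)}\otimes A(U)/J ,
\]
where $(1)$ denotes Frobenius twist. Write it as $\sum x_i\otimes y_i$, with the $x_i$ linearly independent weight vectors and likewise the $y_i$. The span of the $x_i$ is stable under the Borel subgroup of $\GL(U_{\1})$. So some $x_i$ has $f_1$-coordinate at least $p$. Since $\mu_1\le p$, the corresponding $y_i$ has $f_1$-coordinate zero.

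The Lie superalgebra acts trivially on the Frobenius twist, so $y_i$ is killed by $E_{f_1u}$ for all basis vectors $u\ne f_1$. By the norm map, $y_i$ lies in a sum of tensor powers of $U$. There, a nonzero tensor of positive degree not involving $f_1$ is never killed by all the $E_{f_1u}$. Hence $y_i$ is a scalar and the weight of $v$ is divisible by $p$. This contradicts $\mu_{n+1}=1$.
\end{proof}

\subsection{}
Now let $b$ be even.

\begin{lemma}\label{L:move}
Let $v\in A(U)$ be a highest weight vector. Suppose a block $e$ is followed immediately by a block $(f,f')$, and that the coordinates of the weight at $e,f,f'$ are $x,y,y$. Then the submodule generated by $v$ contains a highest weight vector $v'$ for the order with these blocks exchanged, such that:
\begin{enumerate}
\item if $p\mid x+y$, then $v'=v$;
\item if $p\nmid x+y$, then the coordinates become $x-2,y+1,y+1$. If also $p\nmid x+y-1$, then $v$ and $v'$ generate the same submodule.
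\end{enumerate}
\end{lemma}

\begin{proof}
Set $v_1=E_{fe}v$. Its coordinates at $f$ and $f'$ differ, so by Lemma \ref{L:pivots} it is not a highest weight vector for either order of the blocks. If $p\mid x+y$, then $v_1$ is $\sN$-invariant by \eqref{E:reflection}, so $v_1=0$. Since also $E_{f'f}v=0$, we get $E_{f'e}v=0$, which proves (1). If $p\nmid x+y$, then $v_1\ne0$ is a highest weight vector for the order $f,e,f'$. It is not one for the order $f,f',e$, so $v'=E_{f'e}v_1\neq0$. The last claim follows from \eqref{E:reflection}.
\end{proof}

\begin{theorem}\label{T:even}
Let $b$ be even and $r$ even. Then $F_r$ is injective if and only if $r<\rho$.
\end{theorem}

\begin{proof}
Set
\[
\phi(t)=t(m+1)+(p-t)(n+2-t)=(m+1)(n+2)-(n+2-t)(m+1-p+t).
\]
Then $\rho$ is the minimum of $(m+1)(n+2)$ and the numbers $\phi(t)$ with $t$ even and $2\le t\le\min(n+2,p-1)$.

Take $U$ with ordered basis $e_1,\dots,e_a,f_1,\dots,f_n$, where $a$ is large. For a partition $\lambda$ with even parts, let $v_\lambda\in A(U_{\0})$ be the product of leading principal minors which has weight $\lambda$. By Lemma \ref{L:pivots}, these are the highest weight vectors in $A(U_{\0})$. Using Lemma \ref{L:move}, move the $n/2$ odd blocks, one after another, to the left past $e_a,\dots,e_{m+1}$. We call each such journey a \emph{pass}. A pass starts with $y=0$, and $y$ rises by one each time a part of $\lambda$ is lowered by two. Let $v'$ be the final vector. By Lemma \ref{L:pivots}(2) and dominance, $v'\in K(U)$ if and only if its $e_{m+1}$-coordinate is nonzero, hence at least $2$.

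Suppose $F_r$ is not injective. Then some $v_\lambda$ with $|\lambda|=r$ lies in $K(U)$, and so does $v'$. Put $t=\lambda_{m+1}\geq2$. If $t\ge n+2$, then $r\ge(m+1)(n+2)\ge\rho$. So assume $t<n+2$. At most $t/2-1$ passes lower part $m+1$. If $t<p$, each of the other passes reaches $e_{m+1}$ with $y\ge p-t$, and so has removed at least $2(p-t)$ from the later parts. Therefore $r\ge\phi(t)\ge\rho$.

There remains the case $p<t<n+2$, in which $r\ge(p+1)(m+1)$. If $r<\rho$, then $r<\phi(p-1)=(p-1)m+n+2$. These inequalities give $n+1>2m+p$. The first case of Theorem \ref{T:CEKO} and Proposition \ref{P:stable} then show that $F_r$ is injective, a contradiction.

For the converse, $F_{(m+1)(n+2)}$ is not injective because this is so in characteristic zero \cite{Zh}. Now let $t$ be even with $2\le t\le\min(n+2,p-1)$. Write $n+2-t=ut+w$ with $0\le w<t$, and take
\[
\lambda=\bigl(t^{\,m+1+u(p-t)},\,w^{\,p-t}\bigr),\qquad |\lambda|=\phi(t).
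\]
Each of the first $(n+2-t)/2$ passes lowers the last $p-t$ nonzero parts. After that it has $y=p-t$, and leaves the parts equal to $t$ unchanged. These passes exhaust the parts after part $m+1$. The remaining $t/2-1$ passes lower part $m+1$ to $2$. Whenever a part is lowered we have $2\le x+y<p$, so $v'$ generates the same submodule as $v_\lambda$. Thus $v_\lambda\in K(U)$. Its coordinates are less than $p$, so $F_{\phi(t)}$ is not injective by polarization.
\end{proof}

\section{Fullness for $p>m+n$}\label{S:full}

\subsection{}
Throughout this section $p>m+n$. We treat the general linear case at the same time. There $G=\GL(V)$, $T_r=(V^*)^{\otimes r}\otimes V^{\otimes r}$, $M_r=k\Sigma_r$, $F_r$ is \eqref{E:GL}, and $b$ denotes the canonical element of $T_1$. Put $X=\fg_{\1}$, regarded as an ordinary affine space, and
\[
\cS_r(V)=(T_r\otimes\det X)^{G_{\0}}.
\]
Permutations and multiplication by $b$ act on $\bigoplus_rT_r$ by $G$-maps, and they preserve the image of $F$. When we say that a sequence of spaces indexed by $r$ is \emph{generated} in certain degrees, we mean under these operations. Set $r_0=n^2+3n$ in the periplectic case, and $r_0=mn$ otherwise.

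\begin{prop}\label{P:generation}
The map $F_r$ is surjective for $r\le r_0$, and $\cS(V)$ is generated in degrees at most $r_0$.
\end{prop}

\begin{proof}
By Theorem \ref{T:CEKO}, $k\Sigma_r$ acts faithfully on $V^{\otimes r}$ for $r\le mn$. In the periplectic case it acts faithfully on $(k^{n|n+1})^{\otimes r}$ for $r\le n^2+3n$; the bound is an equality when $p=2n+1$. The first claim therefore follows from Proposition \ref{P:stable}. For $\GL(V)$ we use instead that a faithful $k\Sigma_r$-module is a generator, and so has the double centralizer property.

Let $Y_r$ be the quotient of $T_r^{G_{\0}}$ by the span of all permutations of $T_{r'}^{G_{\0}}\cdot b$, where $r'$ is the preceding degree. Write $\mathrm{Sym}_j$ and $\mathrm{Alt}_j$ for the symmetrizer and antisymmetrizer of $\Sigma_j\subset\Sigma_r$. Note that if a $k\Sigma_r$-module $Y$ is killed by $\mathrm{Sym}_{j+1}$ (resp.\ $\mathrm{Alt}_{j+1}$) with $j+1<p$, then the even (resp.\ odd) coordinates of all weights of $U^{\otimes r}\otimes_{\Sigma_r}Y$ are at most $j$.

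Suppose $G$ is not periplectic. Then $\det X$ is trivial, and we must show that $Y_r=0$ for $r>mn$. Write $b=b_0+b_1$, with $b_i$ the part on $V_{\bar i}$. By the classical first fundamental theorem \cite{dCP}, $T_r^{G_{\0}}$ is spanned by products of $b_0$ and $b_1$. So $Y_r$ is spanned by products of $b_0$ alone, and also by products of $b_1$ alone. This settles the case $mn=0$. Otherwise it shows that $Y_r$ is killed by $\mathrm{Alt}_{m+1}$ and $\mathrm{Sym}_{n+1}$; in the general linear case we let $\Sigma_r$ act on $V^{\otimes r}$.

If $Y_r\neq0$, take $\dim U=r|1$ with the odd vector $f$ last. Choose a highest weight vector in $U^{\otimes r}\otimes_{\Sigma_r}Y_r$ of weight $(\lambda|0)$. Then $\lambda_1\le n$. Move $f$ to the front by odd reflections. At each nonzero part of $\lambda$, the scalar in \eqref{E:reflection} lies between $1$ and $m+n<p$, so the $f$-coordinate rises by one. Hence $\lambda$ has at most $m$ parts, and $r\le mn$.

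Suppose $G$ is periplectic. Then $G_{\0}=\GL_n$ and $\det X=(\det V_{\0})^{2}$. By \cite{dCP}, $\cS(V)$ is spanned by products of two $n\times n$ determinants with $G_{\0}$-invariants. So it suffices to show that $Y_r=0$ for $r>n(n+1)$. Write $b=b_{01}+b_{10}$, where the indices record the parities of the arguments, and put $b^-=b_{01}-b_{10}$. The products of $b^-$ span $Y_r$, so $Y_r$ is a quotient of $M_r\otimes\operatorname{sgn}$.

We claim that $\mathrm{Sym}_{n+1}$ kills each such product in $Y_r$. This is clear if two of the first $n+1$ positions are joined. If not, then modulo $b$ we may replace each factor meeting these positions by a multiple of $b_{01}$ or $b_{10}$ which has its odd argument there. The claim follows since $\dim V_{\1}=n$. Dualizing, $Y_r^*\otimes\operatorname{sgn}$ is a submodule of $M_r$ killed by $\mathrm{Alt}_{n+1}$. If it is nonzero, it generates a submodule of $A_r(k^{r|r})$ containing a highest weight vector $z^\mu$ with $\mu_1\le n<p$. By Lemma \ref{L:strict} the nonzero parts of $\mu$ are distinct. Hence $r=2|\mu|\le n(n+1)$.
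\end{proof}

\subsection{}
We need some facts about good filtrations, for which see \cite[II.4]{Jan}. A module is \emph{good} if it has a good filtration, and $\gfd$ denotes good filtration dimension. The cohomology of a module vanishes in degrees above its $\gfd$. Tensor products of good modules are good, so $\gfd$ is subadditive on tensor products. For $p\ne2$, good $\GL(E)$-modules restrict to good modules for $\operatorname{SO}(E)$ and $\operatorname{Sp}(E)$ \cite{Bru}. For orthogonal groups these notions refer to the identity component, which is harmless as $p\neq2$. Finally, the strong linkage principle gives, for $\GL_a$,
\begin{equation}\label{E:linkage}
\gfd L(\lambda)\le\sum_{i<j}\left\lfloor\frac{\lambda_i-\lambda_j+j-i-1}{p}\right\rfloor ;
\end{equation}
see \cite[II.6.20]{Jan}.

Let $L$ be a product of general linear, orthogonal and symplectic groups. A \emph{piece} is a nonzero $L$-module $E\otimes E'$, $S^2E$ or $\Lambda^2E$, where $E$ and $E'$ are natural modules of factors of $L$ or their duals. Its \emph{size} $\sigma$ is $\dim E+\dim E'$ in the first case and $2\dim E$ in the others.

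\begin{lemma}\label{L:gfd}
Let $Y$ be a piece of size $\sigma<p$. Then the exterior and symmetric algebras of $Y$ are good. Moreover, $\gfd\Phi(Y)\le q(\sigma-2)/p$ for every strict polynomial functor $\Phi$ of degree $q$.
\end{lemma}

\begin{proof}
We may replace $L$ by $\GL(E)\times\GL(E')$ or $\GL(E)$. For an integer $x$ we have $\sum_{l=0}^{p-1}\lfloor(x+l)/p\rfloor=x$, and the terms are nondecreasing. So for $a\le p$ and a partition $\lambda$, the right side of \eqref{E:linkage} is at most
\[
\sum_i\sum_{l=0}^{a-2}\lfloor(\lambda_i+l)/p\rfloor\le(a-1)|\lambda|/p .
\]
This proves the last claim. The right side of \eqref{E:linkage} vanishes if $\lambda_1+a-2<p$, and this holds for every dominant weight of $\Lambda(Y)$. So $\Lambda(Y)$ is good. A quotient of a good module by a good submodule is good, so the Koszul complex shows by induction that each $S^q(Y)$ is good.
\end{proof}

\subsection{}
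Fix $r$ and write $T=T_r$. Let $C=(T\otimes k[X])^{G_{\0}}$ be the graded space of equivariant polynomial maps $\varphi\colon X\to T$, with the differential
\[
(Q\varphi)(x)=x\varphi(x).
\]
We have $Q^2=0$ because $[x^2,x]=0$. Clearly $H^0(C)=T^G$. By Lemma \ref{L:gfd}, $T\otimes k[X]$ has no higher $G_{\0}$-cohomology.

Put $\nu=1$ for $\GL(V)$ and $\nu=2$ otherwise, and let $d=\lfloor\min(m,n)/\nu\rfloor$. For $x\in X$, the characteristic polynomial of $x^2$ on either $V_{\0}$ or $V_{\1}$ is a power of $t$ times $\chi_x(t^\nu)$, where
\[
\chi_x(y)=y^d+c_1(x)y^{d-1}+\dots+c_d(x),\qquad \deg c_i=2\nu i .
\]
Thus $C$ is a complex of modules over the polynomial ring $R=k[c_1,\dots,c_d]$. The ideal $\fm=(c_1,\dots,c_d)$ defines the cone $\cN\subset X$ of nilpotent elements.

The group $G_{\0}$ has finitely many orbits on $\cN$, and the orbit of $x$ has tangent space $[\fg_{\0},x]$. For $\GL(V)$ this follows from Jordan form. In the other cases $\fg$ is a $\fg$-module summand of $\mathfrak{gl}(V)$, so $[\mathfrak{gl}(V)_{\0},x]\cap\fg=[\fg_{\0},x]$, and Richardson's argument \cite{Ric} applies. In particular the orbits are stable under scaling.

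To localize $C$, let $Y\subset X$ be locally closed and stable under $G_{\0}\times\mathbb G_m$. The function $x\mapsto x^2\in\fg_{\0}$ acts on any equivariant quasi-coherent sheaf on $Y$. This action is $\cO_Y$-linear, because $[x^2,x]=0$. Let $\cA(Y)$ be the abelian category of equivariant quasi-coherent sheaves of superspaces, equipped with an odd $G_{\0}$-equivariant endomorphism $Q$ of degree one whose square is this action. The sheaf $T\otimes\cO_X$ is an example.

Forgetting $Q$ has exact left and right adjoints, both of the form $\cF\mapsto\cF\oplus Q\cF$ up to shift. So $\cA(Y)$ has enough injectives, and they are injective as equivariant sheaves. Hence derived direct images and local cohomology lift to these categories.

For $\cF\in D^+(\cA(Y))$ with injective resolution $I^\bullet$, the operator $Q$ makes $\Gamma(Y,I^\bullet)^{G_{\0}}$ into a double complex. Let $\HH^*(Y,\cF)$ be the cohomology of its direct sum totalization. Its \emph{total degree} is the cohomological degree plus the $\mathbb G_m$-degree. In each total degree the filtration by $\mathbb G_m$-degree is exhaustive and bounded below. So there is a convergent spectral sequence from the equivariant cohomology $H^*_{G_{\0}}(Y,\cF)$ to $\HH^*(Y,\cF)$. In particular, $\HH$ may be computed from any acyclic resolution, and it commutes with filtered colimits and derived direct images. We have $\HH(X,T\otimes\cO_X)=H(C)$.

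Write $\HH_{\cN}=\HH(X,R\Gamma_{\cN}(T\otimes\cO_X))$. For an orbit $\OO\subset\cN$, define $\HH_{\OO}$ in the same way on an invariant open set in which $\OO$ is closed. Long exact sequences build $\HH_{\cN}$ from the finitely many $\HH_{\OO}$. If $N$ is the normal bundle of $\OO$, then $R\Gamma_{\OO}(T\otimes\cO)$ is a sheaf in cohomological degree $\operatorname{rank}N$. It has an increasing filtration whose layers are
\begin{equation}\label{E:layers}
T\otimes\det N\otimes D^qN\in\cA(\OO),\qquad q=0,1,2,\dots,
\end{equation}
where $D^q$ is the divided power and $Q$ acts through $T$.

\subsection{}
We first dispose of the orbits which are not of square zero. The last step of the proof is the argument of Kimura \cite{Kim} that a map from an even object to an odd one is tensor nilpotent.

\begin{lemma}\label{L:notsquarezero}
If $x\in\OO\subset\cN$ and $x^2\ne0$, then $\HH_{\OO}=0$.
\end{lemma}

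\begin{proof}
Let $\tilde Z$ be the supergroup whose even part is the stabilizer of $x$ in $G_{\0}\times\mathbb G_m$ and whose odd part is $kx$. Taking the fibre at $x$ identifies coherent objects of $\cA(\OO)$ with finite dimensional $\tilde Z$-modules. Let $\LL$ be the odd line $kx$. Let $\Lambda=k\oplus\LL$ be the module in which $x$ maps $k$ onto $\LL$, and let $u\colon k\to\LL[1]$ be its extension class. For any module $E$, the group $\HH(\OO,\Lambda\otimes E)$ is computed by the cone of an identity map, so it is zero. Hence $u\otimes E$ induces an isomorphism on $\HH$. By \eqref{E:layers} it is enough to show that $u$ is nilpotent.

Choose $i$ with $x^2V_i\ne0$, and regard $W=V_i/x^4V_i$ as purely even. The operator $x^2$ on $W$ is nonzero and has square zero. Put $E_1=W/\ker x^2\neq0$ and $E_2=\ker x^2/x^2W$. Make $W\oplus\LL E_1$ into a $\tilde Z$-module by letting $x$ act through the projection $W\to E_1$ and the map $E_1\to W$ induced by $x^2$. This module has a filtration with layers
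\[
E_1,\qquad E_2\oplus\LL E_1,\qquad \LL^2E_1 .
\]
The Yoneda product of the two consecutive extension classes is zero. Its component through $\LL E_1$ is $\pm u^2\otimes E_1$. Therefore $u^2\otimes E_1$ factors through $E_2[1]$.

Let $a_j=\dim E_j$, so that $a_1+a_2<p$, and apply the symmetric power $S^{a_2+1}$. It kills $E_2[1]$, since $\Lambda^{a_2+1}E_2=0$. So $u^{2a_2+2}\otimes S^{a_2+1}E_1=0$. The dimension $\binom{a_1+a_2}{a_2+1}$ of $S^{a_2+1}E_1$ is nonzero in $k$, and taking the trace gives $u^{2a_2+2}=0$.
\end{proof}

\subsection{}
Now let $x\in\OO$ with $x^2=0$. Choose a graded decomposition $V=W^-\oplus V'\oplus W^+$ with $W^+=xV$ and $\ker x=V'\oplus W^+$. If there is a form, take $W^-$ isotropic and $V'=(W^-\oplus W^+)^\perp$. We write $G'$, $X'$, $T'$ for the objects attached to $V'$. The cohomology of $x$ on $T$ is $T'$.

\begin{prop}\label{P:squarezero}
We have $\HH^i_{\OO}=0$ for $i>0$. If $x=0$, or if $G$ is periplectic and $x$ has rank one, then $\HH^0_{\OO}$ is a quotient of $\cS_r(V')$, naturally with respect to permutations and multiplication by $b$. In all other cases $\HH^0_{\OO}=0$.
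\end{prop}

\begin{proof}
\emph{The grading.} For $x\neq0$ put $\theta_i=\dim V_i/(m+n)$, where $i\in\mathbb Z_2$. Give $W_i^{\pm}$ degree $\pm\theta_i$ and give $V'$ degree zero. This grading comes from a rational cocharacter of $G_{\0}$ under which $x$ has degree one. So on equivariant sections of $T\otimes\cO_{\OO}$, evaluated at $x$, it agrees with the $\mathbb G_m$-grading. Tangent vectors to $X$ carry an additional shift by $-1$. (For $x=0$ we give $V$ degree zero and keep this shift.)

The stabilizer of $x$ in $G_{\0}$ is $Z=L\ltimes\exp\fu$. Here $\fu$ is the part of $\fg_{\0}$ of positive degree, and $L=L''\times G'_{\0}$. The group $L''$ is
\begin{itemize}
\item $\GL(W^+_{\0})\times\GL(W^+_{\1})$ in the general linear case;
\item $\GL(W^+_{\0})$ in the orthosymplectic case, where $W^+_{\1}$ is dual to $W^+_{\0}$;
\item $\operatorname{O}(W^+_{\0})\times\operatorname{Sp}(W^+_{\1})$ in the periplectic case.
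\end{itemize}
Let $\fl''$ be its Lie algebra. The cohomology of $\operatorname{ad}x$ on $\fg$ is the Lie superalgebra of $G'$. Hence the normal space $N=X/[\fg_{\0},x]$ is isomorphic as an $L$-module to
\[
X'\oplus\fl''\oplus\fu .
\]
In this decomposition $X'$ has degree $-1$, $\fl''$ has degree $-2$, and the part of $\fu$ of degree $w$ has degree $w-2$.

All three summands are sums of pieces of size $\sigma\le m+n<p$. A piece of $\fu$ acts within some $V_i$, has degree $w=\theta_i$ or $w=2\theta_i$, and has size $\sigma\le\dim V_i<p\theta_i$. If $w=2\theta_i$, then moreover $\sigma=\dim W^+\le\dim V_{i+\1}<p(1-\theta_i)$. Thus every piece of $\fu$ satisfies
\begin{equation}\label{E:size}
\sigma<pw\qquad\text{and}\qquad\sigma<p(2-w).
\end{equation}

\emph{The estimate.} We bound the total degrees occurring in
\begin{equation}\label{E:E2}
H^*(Z,\,T'\otimes\det N\otimes D^qN)[-\dim N].
\end{equation}
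The group $\exp\fu$ is an iterated extension of the vector groups given by the pieces of $\fu$. By \cite[I.4.27]{Jan}, the product of these vector groups has cohomology $\Lambda(\fu^*)\otimes\Theta$, where
\[
\Theta=\bigotimes_{j\ge1}\Lambda(\fu^{*(j)})\otimes S(\fu^{*(j)}).
\]
The exterior generators have cohomological degree one and the symmetric generators have cohomological degree two. By the Hochschild--Serre spectral sequences, it suffices to bound the total degrees in
\[
H^*\bigl(L,\ T'\otimes\det N\otimes\Lambda(\fu^*)\otimes D^qN\otimes\Theta\bigr)[-\dim N].
\]
The module $T'\otimes\det N\otimes\Lambda(\fu^*)$ is good by Lemma \ref{L:gfd}. To each generator of $D(N)$ or $\Theta$ we charge its total degree plus its share of the bound on $\gfd$ in that lemma. A generator of $D(N)$ of degree $-e$ is charged $-e+(\sigma-2)/p$. A generator of $\Theta$ is charged at most
\[
2-p^jw+p^{j-1}(\sigma-2)\le p^{j-1}(\sigma-pw).
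\]
By \eqref{E:size}, all these charges are negative.

Let $w$ run over the degrees of a homogeneous basis of $\fu$. Then $\det N[-\dim N]$ has total degree $-\dim\fl''+\sum(w-1)$, and the generators of $\Lambda(\fu^*)$ have total degrees $1-w$. So every total degree in \eqref{E:E2} is at most
\begin{equation}\label{E:top}
-\dim\fl''+\sum(w-1)_+ .
\end{equation}
In the periplectic case $\theta_i=1/2$, so the sum is zero. In the other cases at most one piece has $w>1$. It is $\Hom(W_i^-,W_i^+)$, $S^2W_i^+$ or $\Lambda^2W_i^+$. Its dimension is at most $\dim\fl''$, and $w<2$. So \eqref{E:top} is negative unless $\fl''=0$.

If $\fl''=0$, then either $x=0$, or $G$ is periplectic, $x$ has rank one and every $w$ equals $1/2$. In these cases \eqref{E:top} is zero. Degree zero is reached only with $q=0$, no generator of $\Theta$, and the top exterior power of $\fu^*$. The degree zero part of \eqref{E:E2} is then $(T'\otimes\det X')^L=\cS_r(V')$.

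\emph{Conclusion.} The fibre $E$ of \eqref{E:layers} is a complex of graded $Z$-modules with differential $x$. The group $\HH(\OO,E)$ is the total cohomology of $(E\otimes I^\bullet)^Z$, where $I^\bullet$ is a graded injective resolution of $k$. Taking the cohomology of $x$ first gives a spectral sequence whose second page is \eqref{E:E2}, up to the shift.

This spectral sequence converges. Indeed, only finitely many monomials in $\Theta$ have charge above a given bound. So for any finite dimensional graded $Z$-module, $H^i(Z,-)$ vanishes in a given bounded range of total degrees once $i$ is large. Apply this to $E$ and to the kernel, image and cohomology of $x$ on $E$. In that range we may then replace $I^\bullet$ by a canonical truncation, which makes the double complex finite.

It follows that $\HH_{\OO}$ vanishes in positive degrees. No differential can leave total degree zero, so $\HH^0_{\OO}$ is a quotient of the degree zero part of \eqref{E:E2}. Every step is natural for $G$-maps between the modules $T_r$.
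\end{proof}

\begin{cor}\label{C:nilcone}
We have $\HH^i_{\cN}=0$ for $i>0$. As $r$ varies, the spaces $\HH^0_{\cN}$ are generated in degrees $r\le r_0$.
\end{cor}

\begin{proof}
By Lemma \ref{L:notsquarezero} and Proposition \ref{P:squarezero}, all $\HH_{\OO}$ vanish in positive degrees. So $\HH_{\cN}$ does too, and $\HH^0_{\cN}$ has a filtration whose layers are quotients of the $\HH^0_{\OO}$. Now apply Proposition \ref{P:generation} to $V$ and $V'$.
\end{proof}

\subsection{}
To carry out the induction we compute all of $H(C)$. Choose nested subspaces $V^{(j)}\subset V$ of codimension $\nu j|\nu j$ for $0\le j\le d$, nondegenerate if there is a form. Let $I_j\subset M_r$ be the kernel of the map $F_r$ for $V^{(j)}$. Then $I_0\subset I_1\subset\dots\subset I_d$. Put $I_{d+1}=M_r$ and $c_0=1$.

\begin{theorem}\label{T:cohomology}
Let $p>m+n$. The $R$-linear map $R\otimes M_r\to H(C)$ induced by $F_r$ is surjective, and its kernel is $\sum_{j=0}^dc_jR\otimes I_j$. In particular, $F_r$ is surjective for all $r$.
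\end{theorem}

\begin{proof}
We use induction on $d$. Let $H=H(C)$, and let
\[
H^+=(R\otimes M_r)\Big/\Bigl(R\otimes I_1+\sum_{j=1}^d c_jR\otimes I_j\Bigr)\cong\bigoplus_{j=1}^d R/(c_{j+1},\dots,c_d)\otimes I_{j+1}/I_j .
\]
We first show that, away from the origin of $\Spec R$, both $H$ and $H^+$ are the same quotient of $R\otimes M_r$.

Fix $1\le l\le d$ and write $V=V'\oplus V''$ with $V'=V^{(l)}$, orthogonally if there is a form. Use primes for the corresponding objects. The factorization $\chi=\chi'\chi''$ defines a map $R\to R'\otimes R''$. Let $\tilde R$ be obtained from $R'\otimes R''$ by inverting $\chi''(0)$ and the resultant of $\chi'$ and $\chi''$. Then $\tilde R$ is \'etale over $R$. As $l$ varies, the schemes $\Spec\tilde R$ cover the complement of the origin.

Given $x$ and such a factorization of $\chi_x$, the kernel and image of $\chi''(x^{2\nu})$ form an $x$-stable decomposition of $V$ of the same type as $V''\oplus V'$. So $X\times_{\Spec R}\Spec\tilde R$ is induced from the corresponding open subset of $X'\times X''$, along $G'_{\0}\times G''_{\0}\subset G_{\0}$. Therefore
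\[
C\otimes_R\tilde R=\bigl(T\otimes k[X'\times X'']\otimes_{R'\otimes R''}\tilde R\bigr)^{G'_{\0}\times G''_{\0}} .
\]
Here $x''\in X''$ is invertible. A summand of $T$ which has a tensor factor $V''$ or $V''^*$ contributes a contractible complex: if $h$ applies $(x'')^{-1}$ to that factor, then $Qh+hQ=2$. Only $T'$ remains.

The $G''_{\0}$-invariant functions of an invertible $x''$ are the conjugation invariants of an invertible element of $\mathfrak{gl}_l$ or $\mathfrak{sp}_{2l}$, namely the restriction of $(x'')^2$ to a homogeneous part of $V''$. By Chevalley's theorem they form the ring $R''[\chi''(0)^{-1}]$. Hence
\[
H\otimes_R\tilde R\cong H(C')\otimes_{R'}\tilde R,
\]
compatibly with the maps from $M_r$. By induction, the right side is the quotient of $\tilde R\otimes M_r$ in which $I_l$ is killed and, for $j\ge l$, the layer $I_{j+1}/I_j$ has annihilator $(c'_{j+1-l},\dots,c'_{d-l})$. Now $\chi''(0)$ is a unit, so $y^{d-j}$ divides $\chi$ if and only if it divides $\chi'$. Thus in $\tilde R$ the ideal $(c_{j+1},\dots,c_d)$ equals this annihilator for $j\ge l$, and is the unit ideal for $j<l$. This proves our assertion.

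Next let $\cK\subset H$ be the $\fm$-power torsion. Then $H/\cK$ embeds in the module of sections of $H^+$ on the complement of the origin. In nonnegative degrees this module of sections is $H^+$ itself, onto which $R\otimes M_r$ maps. So $H/\cK\cong H^+$, and $H^i_\fm(H)=H^i_\fm(H^+)$ for $i>0$. The local cohomology of $k[c_1,\dots,c_j]$ lies in cohomological degree $j$, and in total degrees at most $j-\nu j(j+1)<0$.

The \v Cech complex of $C$ on $c_1,\dots,c_d$ computes $\HH_{\cN}$. It gives a finite spectral sequence $H^*_\fm(H)\Rightarrow\HH_{\cN}$, in which only $H^0_\fm(H)=\cK$ has terms of nonnegative total degree. Hence $\cK^i=\HH^i_{\cN}$ for all $i\ge0$.

By Corollary \ref{C:nilcone}, $\cK$ is concentrated in degree zero, and the spaces $\cK^0\subset T_r^G$ are generated in degrees $r\le r_0$. In those degrees $F_r$ is surjective by Proposition \ref{P:generation}. So $\cK^0$ lies in the image of $F_r$ for every $r$. It follows that $R\otimes M_r\to H$ is surjective. Its kernel is $I_0$ in degree zero, and agrees with the kernel of $R\otimes M_r\to H^+$ in positive degrees.
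\end{proof}

\section{Small Characteristic}\label{S:failure}

\subsection{}
Suppose that $\rho<(m+1)(n+2)$. Then $F_\rho$ is injective in characteristic zero but not over $k$. By Section \ref{SS:prelims},
\[
\dim F_\rho(M_\rho)<\dim M_\rho\le\dim T_\rho^G ,
\]
so $F_\rho$ is not surjective. For even $b$ this applies whenever $mn\ne0$ and $p\le m+n$, as we see by taking $t=\min(n,p-1)$ in \eqref{E:rho}. For odd $b$ it applies whenever $p\le n$.

\subsection{}
It remains to treat odd forms with $n<p<2n$. Write $p=2q+1$ and put $j=n-q$, so that $1\le j<n$. Let $U$ have $n+1$ blocks. We use the notation of Section \ref{SS:odd} and write $A=A(U)$. The plan is to find a function with a pole along $\Delta_j=0$ which disappears on pulling back by $\pi$.

For an even supermatrix $g=\left(\begin{smallmatrix}\alpha&\eta\\ \zeta&\gamma\end{smallmatrix}\right)$ of size $1|1$, define
\begin{equation}\label{E:psi}
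\psi(g)=\gamma^p\,\Ber(g)^{q+1}=(\alpha-\eta\gamma^{-1}\zeta)^{q+1}\gamma^q=\alpha^{q+1}(\gamma-\zeta\alpha^{-1}\eta)^q .
\end{equation}
This is a polynomial in the entries, and it is a character of $\GL(1|1)$. Let $\beta'$ be the $(j-1)$st residual form and put $\vartheta=\beta'(e_j,e_j)$. Let $h$ be the value of $\psi$ on the matrix of the pairing $\beta'$ between blocks $j$ and $j+1$, with diagonal entries $\alpha=\beta'(f_j,e_{j+1})$ and $\gamma=\beta'(e_j,f_{j+1})$. Set
\[
\Psi_0=\bigl(z_1^{\,n}z_2^{\,n-1}\cdots z_{j-1}^{\,q+2}\bigr)\cdot\frac{\vartheta h}{z_j}\cdot\bigl(z_{j+2}^{\,q}z_{j+3}^{\,q-1}\cdots z_{n+1}\bigr).
\]
Its weight $\omega$ has coordinates $(q,q+1)$ on each of the blocks $j$ and $j+1$. All coordinates of $\omega$ are at most $n<p$, and their sum is
\[
|\omega|=n(n+1)+p-1<(n+1)(n+2)=\rho .
\]

Let $\cH=A[\Delta_j^{-1}]/A$ be the module of polar parts along $\Delta_j=0$. After inverting the other minors, $\Psi_0$ defines a nonzero section of $\cH$.

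\begin{lemma}\label{L:polar}
This section extends to an $\sN$-invariant element of $\cH$.
\end{lemma}

\begin{proof}
Let $D$ be the locus where $\beta|_{U_j}$ has a radical $\mathcal R$ of rank $1|1$. It is smooth, and its conormal bundle is canonically $S^2\mathcal R$ with the parity reversed. Where $\Delta_{j-1}$ is invertible, $D$ has equations $z_j=\vartheta=0$, and the projection of block $j$ to $U_{j-1}^\perp$ is a basis of $\mathcal R$.

The polar part of $\vartheta/z_j$ is killed by $z_j$ and $\vartheta$. If these two equations are changed by an invertible supermatrix, direct substitution shows that the polar part is multiplied by its Berezinian, or the inverse according to convention. On $D$, the function $h$ depends only on the pairing of $\mathcal R$ with block $j+1$. So the polar part $\kappa$ of $\vartheta h/z_j$ is defined for any local basis of $\mathcal R$. Under a change of this basis it transforms by the character of weight $(q,q+1)$, which is $\psi$. Since $\psi$ is trivial on unitriangular matrices, $\kappa$ is $\sN$-invariant. Hence so is the polar part of $\Psi_0$.

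The module $\cH$ is a union of Cohen--Macaulay modules supported on $\Delta_j=0$. So it suffices to extend the section across the general points of each divisor $\Delta_j=\Delta_i=0$. At these points the other minors are invertible. For $|i-j|\ge2$ the extension exists by Lemma \ref{L:strict}.

Let $i=j+1$. We must show that $hz_{j+2}^{\,q}$ is regular on $D$. At a general point exactly one of $\alpha,\gamma$ vanishes. Block $j$ is isotropic for $\beta'$ on $D$. So $z_{j+2}$ is computed by subtracting multiples of $e_{j+1}$ and $f_{j+1}$ from $e_{j+2}$ and $f_{j+2}$, so as to make them orthogonal to block $j$.

Suppose $\gamma$ is a unit, and put $t=\alpha-\eta\gamma^{-1}\zeta$. First use $f_{j+1}$ to make $e_{j+1},e_{j+2},f_{j+2}$ orthogonal to $e_j$. Then subtract from the last two vectors multiples of the new $e_{j+1}$. The coefficients have simple poles in $t$, and one of them is odd. Hence
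\[
z_{j+2}=g/t+\xi g'/t^2
\]
with $g,g',\xi$ regular and $\xi$ odd. So $z_{j+2}^{\,q}$ has a pole of order at most $q+1$, while $t^{q+1}$ divides $h$ by \eqref{E:psi}.

Suppose instead that $\alpha$ is a unit, and put $t=\gamma-\zeta\alpha^{-1}\eta$. In the same calculation we now subtract multiples of an odd vector. That vector is isotropic, so $z_{j+2}$ has only a simple pole in $t$. Since $t^q$ divides $h$, the product is again regular.

Finally let $i=j-1$. Passing to a residual form, we may assume $j=2$, and we must show that $z_1^{\,q+2}\kappa$ is regular. At a general point of the divisor, exactly one of the first row and the first column of $(\beta(e_a,f_{a'}))_{a,a'\le2}$ vanishes. Choose a local basis of $\mathcal R$ there, and let $g$ be the matrix of $\mathcal R\to U_2/U_1$. Then $\kappa$ is $\psi(g)^{-1}$ times a regular section of $\cH$. One diagonal entry of $g$ is a unit; let $t$ be its Schur complement. By \eqref{E:psi}, $\psi(g)$ is a unit times $t^q$ or $t^{q+1}$.

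Modulo $t$, the kernel of $g$ provides a vector in $\mathcal R$ of the form $f_1+\xi e_1$ or $e_1+\xi f_1$, with $\xi$ odd. Pairing it with $e_1$ or $f_1$, respectively, shows that $z_1$ lies in the ideal $(t,\xi)$ on $D$. Therefore $t^{q+1}$ divides $z_1^{\,q+2}$, as required.
\end{proof}

\begin{prop}\label{P:new}
Let $b$ be odd, $n<p<2n$, and $r=n(n+1)+p-1$. Then $F_r$ is injective but not surjective.
\end{prop}

\begin{proof}
Injectivity follows from Theorem \ref{T:odd}. Let $\Psi\in A[\Delta_j^{-1}]$ be an element of weight $\omega$ whose polar part is the one in Lemma \ref{L:polar}. Where all $\Delta_i$ with $i\le n$ and $i\ne j$ are invertible, $\Psi-\Psi_0$ is regular. Also $\pi^*\Psi_0=0$, because $\pi^*z_{n+1}=0$. So $\pi^*\Psi$ is regular on the preimage of this open set, and it is regular where $\pi^*\Delta_j$ is invertible. Since $j<n$, the hypersurface $\pi^*\Delta_j=0$ is irreducible, and it is not contained in $\pi^*\Delta_i=0$ for any other $i\le n$. Thus $\pi^*\Psi$ is regular outside codimension two, and so lies in $P(U)^G$.

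Suppose $\pi^*\Psi=\pi^*g$ with $g\in A$ of weight $\omega$, and set $\Psi'=\Psi-g$. For any point $u$ of $\sN$, the difference $u\Psi'-\Psi'$ is regular by Lemma \ref{L:polar}. It has degree $r<\rho$ and is killed by $\pi^*$, so it vanishes by Theorem \ref{T:odd}. Now $\Psi'\ne0$, since it has a pole, so $\Psi'$ is a highest weight vector in $\cO(\Omega)$. This contradicts Lemma \ref{L:pivots}(1), because $\omega$ has unequal coordinates on block $j$.

Therefore $\omega$ is a weight of the cokernel of $\pi^*$, and $F_r$ is not surjective by polarization.
\end{proof}

\subsection{}
We can now state the criterion for fullness.

\begin{theorem}\label{T:main}
Let $k$ have characteristic $p>2$ and let $V$ have dimension $m|n$. The following statements each hold if and only if $mn=0$ or $p>m+n$:
\begin{enumerate}
\item for a given nondegenerate symmetric form on $V$, even or odd, the map \eqref{E:F} is surjective for all $r,s$;
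\item the map \eqref{E:GL} is surjective for all $r$.
\end{enumerate}
\end{theorem}

\begin{proof}
For $mn=0$ both statements are the classical theorems of \cite{dCP}. For $p>m+n$ they follow from Theorem \ref{T:cohomology}. In the remaining cases, (1) fails by the dimension count above and Proposition \ref{P:new}, and (2) fails by \cite[Theorem B]{CEKO}.
\end{proof}

\begin{cor}
If $p>m+n$, then $\Hom_G(V^{\otimes r},V^{\otimes s})$ has the same dimension as in characteristic zero for all $r,s$. Moreover, $B_r(\delta,\varepsilon)\to\End_G(V^{\otimes r})$ is an isomorphism if and only if $2r<(m+1)(n+2)$.
\end{cor}

\begin{proof}
On passing from characteristic zero to $k$, the rank of $F_r$ cannot rise and the dimension of $T_r^G$ cannot fall. These two numbers are equal over $k$, so neither changes. The second claim follows from Theorems \ref{T:odd} and \ref{T:even}, since $\rho=(m+1)(n+2)$ when $p>m+n$.
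\end{proof}

\end{document}
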